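\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,noline]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Scheduling with a Stochastic Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic clairvoyance, processing times are hidden, and each job emits one signal at a uniformly random point of its execution. A strong signal reveals the processing time of the job, and a weak signal does not. For total completion time on a single machine, Cosson, Li, Lindermayr, and Schl\"oter placed the optimal competitive ratio in $[1.2,1.59999]$ for strong signals and in $[1.6,1.752]$ for weak signals.

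We prove that the optimal asymptotic competitive ratio for strong signals is exactly $(7+4\sqrt3)/9\approx1.5476$. Here asymptotic means that an additive term proportional to the total processing time is allowed. For weak signals, we characterize this ratio by a variational formula and show that it exceeds $1.658$. Without any additive term, we give deterministic algorithms with ratios $1.57$ for strong signals and $1.68$ for weak signals. Finally, we show that the optimal ratio for makespan with strong signals is exactly $3/2$.
\end{abstract}

\section{Introduction}

We consider the preemptive scheduling of $n$ jobs that are all present at time $0$ and whose processing times are unknown. If the scheduler learns nothing about a job before it completes, then the best competitive ratio is $2$, both for total completion time~\cite{MPT94} and for makespan~\cite{SWW95}.

Cosson, Li, Lindermayr, and Schl\"oter~\cite{CLLS26} showed that a single randomly timed signal per job is enough to beat $2$. Their upper and lower bounds do not match in any of their single-signal settings. We ask how much such a signal is worth exactly.

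\subsection{Main Results}

\paragraph{Model.}
We use the uniform model of~\cite{CLLS26}. An adversary fixes sizes $p_1,\dots,p_n>0$. Then independent signal times $S_j\sim\mathcal U([0,p_j])$ are drawn. Job $j$ signals when it has received $S_j$ units of processing, and it is \emph{silent} until then. A \emph{strong} signal reveals $p_j$. A \emph{weak} signal carries no further information.

Let $P=\sum_jp_j$. An algorithm is \emph{$c$-competitive} if $\ex[\ALG]\le c\cdot\OPT$ on all instances. It is \emph{asymptotically $c$-competitive} if, for some constant $C$, it satisfies $\ex[\ALG]\le c\cdot\OPT+C\cdot P$ on all instances. For total completion time we have $P/\OPT\le 2p_{\max}/(np_{\min})$. So the additive term is of lower order whenever $p_{\max}/p_{\min}=o(n)$.

\begin{table}[tb]
\centering
\caption{Bounds on the optimal competitive ratio for one uniform signal.}
\begin{tabular}{l|cc|cc}
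\toprule
 & \multicolumn{2}{c|}{\cite{CLLS26}} & \multicolumn{2}{c}{this paper}\\
 & UB & LB & UB & LB\\
\midrule
$\sum C_j$, strong signal, asymptotic & 1.59999 & 1.2 & $\frac{7+4\sqrt3}{9}$ & $\frac{7+4\sqrt3}{9}$\\[2pt]
$\sum C_j$, strong signal & 1.59999 & 1.2 & 1.57 & $\frac{7+4\sqrt3}{9}$\\[2pt]
$\sum C_j$, weak signal & 1.752 & 1.6 & 1.68 & 1.658\\
makespan, strong signal & $13/8$ & -- & $3/2$ & $3/2$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Algorithmic Results.}
Our main theorem closes the gap for strong signals in the asymptotic sense.

\begin{theorem}\label{thm:main}
Let $\rho^*=(7+4\sqrt3)/9$. For total completion time on a single machine with strong signals, there is an asymptotically $(\rho^*+\eps)$-competitive randomized algorithm for every $\eps>0$. No randomized algorithm is asymptotically $c$-competitive for any $c<\rho^*$.
\end{theorem}

We also obtain the following results.
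\begin{itemize}
\item For both kinds of signals, the optimal asymptotic ratio equals the value of an explicit variational problem (Theorem~\ref{thm:area}).
\item With no additive term, there are deterministic algorithms that are $1.68$-competitive for weak signals and $1.57$-competitive for strong signals (Theorem~\ref{thm:det}).
\item For weak signals, no algorithm beats $(22-6\sqrt3)/7>1.658$, even asymptotically (Theorem~\ref{thm:lb}).
\item For makespan on identical machines with strong signals, the optimal ratio is $3/2$ (Theorem~\ref{thm:makespan}).
\end{itemize}
Two questions remain open. We do not know whether the additive term in Theorem~\ref{thm:main} can be removed, and we do not solve the variational problem for weak signals.

\subsection{Further Related Work}

\paragraph{Signals and tests.}
Signals at a fixed fraction of a job, and progress bars, were studied in~\cite{GKLSY25,BCLS25}. In scheduling with testing, a known amount of work reveals the size of a job. Buld~\cite{Bul26} computes exact ratios of index rules for that model. Rozho\v{n}~\cite{Roz26} determines optimal asymptotic ratios there. His randomized algorithms sample a few jobs, estimate the size distribution, and optimize against the estimate. Our Algorithm~\ref{alg:scout} follows the same principle. Since our model has no unit of time, it has to repeat the estimation at every scale.

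\paragraph{Stochastic scheduling.}
For independent sizes with a known distribution, the Gittins index policy is optimal~\cite{Git79}. The one-job stopping game of Section~\ref{sec:area} goes back to Whittle~\cite{Whi80} and to Dumitriu, Tetali, and Winkler~\cite{DTW03}. Scully, Grosof, and Harchol-Balter~\cite{SGH20} integrate over its penalty to count the jobs in a queue. Our quantity $\cA(\mu)$ is the batch analogue of their identity, and it can be read as the leading term of the Gittins cost. Gittins policies built from samples are studied in~\cite{GGO26}. Our proofs do not rely on these results.

\subsection{Notations and Definitions}

We identify an instance with the measure $\mu=\sum_j\delta_{p_j}$. For any finite measure $\mu$ on $(0,\infty)$, let
\[
G(x)=\mu((x,\infty)),\quad H(x)=\int_{p>x}\frac{\mu(\mathrm dp)}{p},\quad
Q(x)=\int\Bigl(1-\frac xp\Bigr)_+\mu(\mathrm dp),\quad I(x)=\int_0^xQ .
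\]
Thus $Q(x)$ is the expected number of jobs with $S>x$. More generally, $Q(x+y)$ is the expected number with $S>x$ and $p-S>y$. We have $Q'=-H$ almost everywhere and $G=Q+xH$. Put
\[
\cO(\mu)=\frac12\int_0^\infty G^2=\frac12\iint\min\{p,q\}\,\mu(\mathrm dp)\,\mu(\mathrm dq).
\]
Shortest-first is optimal for total completion time, so $\OPT=\cO(\mu)+P/2$. The \emph{delay} of job $i$ on job $j$ is the work that $i$ receives before $j$ completes. A nonidling schedule costs $P$ plus the sum of the delays over all ordered pairs $i\ne j$.

\subsection{Technical Contribution}

\paragraph{From many jobs to one job.}
The Global Delay Theorem of~\cite{CLLS26} analyzes a given algorithm from its pairwise delays. Our \emph{Area Theorem} instead describes the best algorithm. Consider the game in which a single job may be abandoned at a price $r$, and let $\Phi(r)$ be its optimal cost. The optimal asymptotic ratio is the supremum of $\int\Phi'^2/\int G^2$ over all size distributions.

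\paragraph{Solving the problem for strong signals.}
The extremal sizes have tail $x^{-1/2}$, as in the tight examples for the Global Delay Theorem. For this tail it is optimal to postpone a signaled job while its remaining size exceeds three times the elapsed time of the silent jobs. On other instances this fixed threshold is too weak to give $\rho^*$. We therefore compare \emph{ranks} instead of sizes. Rank coordinates are also used in~\cite{CLLS26}. The new point is to give a job of size $p$ the weight $1/p$, which is the density of its signal. In these coordinates all costs become cubic forms in a single function, and the theorem reduces to one sharp cubic inequality.

\paragraph{Removing concavity.}
The Global Delay Theorem needs a concave majorant of the delay function. For our deterministic algorithms we avoid this loss by diagonalizing the cost with the Mellin transform. This is the classical approach to homogeneous kernels~\cite{HLP52}. We then add a nonnegative form to flatten the spectrum, as one does in certificates of copositivity.

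\section{Area Theorem}\label{sec:area}

Fix either kind of signal. A \emph{rule} $\pi$ processes one job and decides when to abandon it, based on what it has seen of this job and on random bits. Formally, it is a stopping time indexed by the elapsed time of the job. Let $W(\pi)$ be the expected work and $N(\pi)$ the probability of abandoning, both integrated over $\mu$. For $r>0$ define
\[
F(\pi,r)=W(\pi)+rN(\pi),\qquad \Phi(r)=\Phi_\mu(r)=\inf_\pi F(\pi,r).
\]
The function $\Phi$ is concave and nondecreasing, with $\Phi(0+)=0$. Let $\cA(\mu)$ be the area of the set of points $(t,N)\in(0,\infty)^2$ such that $t+rN<\Phi(r)$ for some $r$. We slice this set in both directions and use $\sup_r(\Phi(r)-rN)=\int(\Phi'-N)_+$. This gives
\begin{equation}\label{eq:area}
\cA(\mu)=\int_0^\infty\sup_{r}\frac{(\Phi(r)-t)_+}{r}\dd t
=\int_0^\infty\sup_r\bigl(\Phi(r)-rN\bigr)\dd N=\frac12\int_0^\infty\Phi'(r)^2\dd r .
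\end{equation}

\begin{theorem}[Area Theorem]\label{thm:area}
The following hold for weak and for strong signals.
\begin{enumerate}
\item[(a)] For every $\eps>0$ there are a randomized algorithm and a constant $C_\eps$ such that every instance satisfies $\ex[\ALG]\le\cA(\mu)+\eps\,\OPT+C_\eps P$.
\item[(b)] If some algorithm is asymptotically $c$-competitive, then $\cA(\mu)\le c\,\cO(\mu)$ for every finite measure $\mu$.
\end{enumerate}
Hence the optimal asymptotic ratio equals $\sup_\mu\cA(\mu)/\cO(\mu)$. The supremum is the same over instances and over finite measures with $0<\cO(\mu)<\infty$.
\end{theorem}

We use two simple facts. First, let $\Phi_0(r)=\int\min\{p,r\}\,\mu(\mathrm dp)=\int_0^rG$. Stopping at elapsed time $r$ shows that $\Phi\le2\Phi_0$, and so $\cA(\mu)\le4\,\cO(\mu)$. Second, forcing a rule to stop by elapsed time $r/\eta$ multiplies $F(\pi,r)$ by at most $1+\eta$. Indeed, by Markov's inequality the additional abandoned mass is at most $\eta W(\pi)/r$.

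\begin{proof}[Proof of Theorem~\ref{thm:area}(b)]
Suppose first that $\mu$ has bounded support, and scale it to a probability measure. Draw $n$ sizes independently from $\mu$. Fix a time $t$ and a job $j$, and condition on the other jobs and on the random bits of the algorithm. The work on $j$ up to time $t$ is then a rule for $j$. If $N(t)$ is the number of unfinished jobs, summing over $j$ gives $t+r\,\ex[N(t)]\ge n\Phi(r)$ for all $r$. By~\eqref{eq:area},
\[
\ex[\ALG]=\int_0^\infty\ex[N(t)]\dd t\ge n^2\cA(\mu).
\]
Since $\ex[\OPT]=n^2\cO(\mu)+O(n)$ and $P=O(n)$, the claim follows as $n\to\infty$.

In general, let $\mu_k$ be the restriction of $\mu$ to $(0,k]$. Truncating a rule for $\mu_k$ shows that
\[
\Phi_\mu(r)\le(1+\eta)\Phi_{\mu_k}(r)+(1+1/\eta)\,r\,G(k).
\]
Hence $\liminf_k\Phi_{\mu_k}\ge\Phi_\mu$ pointwise. Fatou's lemma gives $\cA(\mu)\le\liminf_k\cA(\mu_k)\le c\,\cO(\mu)$.
\end{proof}

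For part (a), we first reduce to finitely many rules per scale.

\begin{lemma}\label{lem:menu}
Let $1/\eta$ be an integer. For each $r$ there is a set $\Pi_r$ of rules, independent of $\mu$ and of size bounded in terms of $\eta$, with two properties. Every rule in $\Pi_r$ gives a job of size $p$ between $\min\{p,\eta r\}$ and $2r/\eta$ units of work, and
\[
\min_{\pi\in\Pi_r}F(\pi,r)\le\Phi(r)+2\eta\,\Phi_0(r)+2\Phi_0(\eta r).
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\{\eta r,2\eta r,\dots,r/\eta\}$. A rule in $\Pi_r$ abandons a silent job at some elapsed time $a\in\Gamma$. After a strong signal, it finishes the job if $p-S\le r$, and otherwise stops at $\max\{S,\eta r\}$. After a weak signal in the cell $(x-\eta r,x]$ with $x\in\Gamma$, it stops at some $b_x\in\Gamma$ with $b_x\ge x$.

Take a nearly optimal deterministic rule and truncate it at $r/\eta$. This adds at most $\eta\Phi(r)\le2\eta\Phi_0(r)$ to its cost, up to an arbitrarily small error.

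For strong signals, the best continuation after a signal costs $\min\{p-S,r\}$, which is at most the price of abandoning. So rounding $a$ up to $\Gamma$ costs at most $\Phi_0(\eta r)$. Enforcing the minimum elapsed time $\eta r$ costs at most the same amount again.

For weak signals, round the stopping time up to $\Gamma$, which costs at most $\Phi_0(\eta r)$. Signals at $s$ followed by stopping at $b\ge s$ contribute
\begin{equation}\label{eq:weakcont}
\bigl(Q(s)-Q(b)+rH(b)\bigr)\dd s
\end{equation}
to the cost after the signal. Therefore one grid value $b$ is best for all $s$ in a cell.
\end{proof}

Let $\eps\le1/2$, let $\eta\le\eps^5$ with $1/\eta$ an integer, and put $r_k=(1+\eps)^k$ for $k\in\mathbb Z$. The stages of the following algorithm accumulate at time $0$, and the stages up to $k$ take time at most $2nr_k/\eta$.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\textsc{Scout}}\label{alg:scout}
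Make each job a \emph{scout} independently with probability $\eta^3$. Order the other jobs uniformly at random.\;
In stage $k$, first run every scout until it completes or has elapsed time $2r_k/\eta$.\;
Choose the rule $\pi_k\in\Pi_{r_k}$ that would have had the least total cost on the scouts, at price $r_k$.\;
Go through the other jobs in order. Run each until $\pi_k$ stops it, unless it is already past that point.\;
\end{algorithm}

After stage $k$, the other jobs have been processed according to the rule $\bar\pi_k$, which stops at the latest of the stopping times $\pi_i$ with $i\le k$. Define
\[
Y_k=F(\pi_k,r_k)-\Phi(r_k),\qquad X_k=\sum_{i\le k}Y_i .
\]

\begin{lemma}\label{lem:errors}
We have $F(\bar\pi_k,r_k)\le\Phi(r_k)+X_k$. Moreover, $\ex\sum_kX_k^2/r_k\le O(\eta/\eps^3)\,\OPT+C_{\eps,\eta}P$.
\end{lemma}

\begin{proof}
Write $\wedge$ for the earlier of two stopping times. Then
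\[
F(\bar\pi_k,r)=F(\pi_k,r)+\bigl[F(\bar\pi_{k-1},r)-F(\bar\pi_{k-1}\wedge\pi_k,r)\bigr].
\]
The bracket is nonincreasing in $r$, because the later rule abandons fewer jobs. At $r=r_k$ it is thus at most $F(\bar\pi_{k-1},r_{k-1})-\Phi(r_{k-1})$. The first claim follows by iterating, since $F(\bar\pi_k,r_k)\to0$ as $k\to-\infty$.

Fix $\pi\in\Pi_r$. Its cost on the scouts, divided by $\eta^3$, is an unbiased estimate $\hat F(\pi,r)$ of $F(\pi,r)$. Job $j$ costs at most $3\eta^{-2}\min\{p_j,r\}$. So the variance of the estimate is at most $9\eta^{-7}\sum_j\min\{p_j,r\}^2$. By Lemma~\ref{lem:menu},
\[
Y_k\le2\eta\Phi_0(r_k)+2\Phi_0(\eta r_k)+2\max_{\pi\in\Pi_{r_k}}|\hat F(\pi,r_k)-F(\pi,r_k)| .
\]
For nondecreasing $f\ge0$ we have $\sum_kf(r_k)^2/r_k\le\frac2\eps\int f(r)^2r^{-2}\dd r$. Hardy's inequality gives
\[
\int\Phi_0(r)^2r^{-2}\dd r\le8\,\cO(\mu),\qquad\text{and hence}\qquad\int\Phi_0(\eta r)^2r^{-2}\dd r\le8\eta\,\cO(\mu).
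\]
Also $\int\min\{p,r\}^2r^{-2}\dd r=2p$. We bound the squared maximum by the sum of the squares over $\Pi_{r_k}$ and obtain $\ex\sum_kY_k^2/r_k\le O(\eta/\eps)\OPT+C_{\eps,\eta}P$.

Finally, $X_k/\sqrt{r_k}$ is the convolution of $Y_k/\sqrt{r_k}$ with the sequence $((1+\eps)^{-i/2})_{i\ge0}$, whose sum is $O(1/\eps)$. Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}(a)]
Let $p_i\le p_j$. Job $i$ is complete after the first stage with $\eta r_k\ge p_i$, so the two jobs delay each other by at most $4p_i/\eta^2$ in total. A pair contains a scout with probability at most $2\eta^3$. All such pairs therefore contribute at most $8\eta\,\OPT$ in expectation.

Now condition on the scouts and their signals. This fixes the rules, while the remaining signals stay independent. Put $W_k=W(\bar\pi_k)$ and $N_k=N(\bar\pi_k)$. In the random order, each of two jobs comes first with probability $1/2$. So the expected delays among the other jobs sum to at most
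\[
\sum_k(W_k-W_{k-1})\frac{N_{k-1}+N_k}{2}.
\]
This is the area under the polygon with vertices $(W_k,N_k)$. By Lemma~\ref{lem:errors} and the concavity of $\Phi$, a point $(t,N)$ on its $k$th edge satisfies $t+r_{k-1}N\le(1+\eps)\Phi(r_{k-1})+X_k$. Every point of the polygon thus has
\[
N\le\sup_r\frac{\bigl((1+\eps)\Phi(r)-(1-\eps)t\bigr)_+}{r}+\sum_k\frac{(X_k-\eps t)_+}{r_{k-1}} .
\]
Integrating over $t$ bounds the area by
\[
\frac{(1+\eps)^2}{1-\eps}\,\cA(\mu)+\sum_k\frac{X_k^2}{2\eps r_{k-1}} .
\]
Lemma~\ref{lem:errors}, together with $\eta\le\eps^5$ and $\cA(\mu)\le4\,\OPT$, now gives $\ex[\ALG]\le\cA(\mu)+O(\eps)\OPT+C_\eps P$. It remains to rescale $\eps$.
\end{proof}

\section{Scheduling on a Single Machine}\label{sec:single}

\subsection{The Optimal Ratio for Strong Signals}

By the Area Theorem, the upper bound in Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:strong}
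For strong signals, every instance satisfies $\cA(\mu)\le\rho^*\,\cO(\mu)$.
\end{theorem}

We first introduce ranks. Let $\mm(\mathrm ds)=\frac32s^{-5/2}\dd s$, so that $\mm((s,\infty))=s^{-3/2}$. Define $s_0$ by $s_0^{-3/2}=H(0)$. Let $p(s)$ be the nondecreasing step function that vanishes on $(0,s_0)$ and, on $[s_0,\infty)$, takes each job size $q$ on a set of $\mm$-measure $\mu(\{q\})/q$. Then
\[
\int f\dd\mu=\int f(p(s))\,p(s)\,\mm(\mathrm ds)\qquad\text{for every }f.
\]
Put
\[
\chi(s)=\frac{p(s)}s,\qquad J(z)=\int_0^\infty\chi(s)^2\chi(zs)\frac{\mathrm ds}{s},\qquad
w(z)=\begin{cases}2+2\sqrt3,&1<z<3,\\ 2+11\sqrt3-(6+\sqrt3)z,&3<z<4,\\ 2-\sqrt3,&z>4.\end{cases}
\]
The weight $w$ is negative exactly on $(3,4)$, and direct integration gives $\int_1^\infty w(z)z^{-3/2}\dd z=4$.

\begin{lemma}\label{lem:reduction}
We have $\displaystyle\cA(\mu)-\rho^*\cO(\mu)\le\frac14\int_1^\infty w(z)J(z)z^{-3/2}\dd z-J(1)$.
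\end{lemma}

\begin{proof}
For a function $f$ on $(1,\infty)$, the substitution $s'=zs$ gives
\[
\langle f\rangle:=\iint_{s<s'}f(s'/s)\,p(s)^2p(s')\,\mm(\mathrm ds)\,\mm(\mathrm ds')=\frac94\int_1^\infty f(z)J(z)z^{-3/2}\dd z .
\]
Similarly, $\int p(s)^3s^{-3/2}\mm(\mathrm ds)=\frac32J(1)$. For sizes $p\le q$, the expected minimum of the two signal times is $p/2-p^2/(6q)$. Hence
\begin{equation}\label{eq:OQ}
\cO(\mu)=\langle1\rangle,\qquad\int_0^\infty Q^2=\langle1\rangle-\tfrac12J(1).
\end{equation}
Let $\omega(z)=\min\{1,(z-3)_+\}$, and put
\[
c=\int\omega\dd\mm=\frac2{\sqrt3}-1,\qquad c_2=\int\omega^2\dd\mm=14-8\sqrt3 .
\]

\emph{A family of rules.} Let $\mathcal C$ be the graph of $p$ with its jumps filled in by vertical segments, starting at $(s_0,0)$. For $(s,a)\in\mathcal C$ consider the following rule. It abandons a silent job at elapsed time $a$. If a job of size $q$ signals at $x\le a$, the rule draws a rank $s'$ from $\mm$ conditioned on $p(s')=q$. It abandons the job if $x<a\,\omega(s'/s)$, and finishes it otherwise. These rules depend on $\mu$, which is allowed because we only use them to bound $\Phi$.

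Rank and signal time have joint measure $\mm(\mathrm ds')\dd x$ on $\{x<p(s')\}$. Moreover, $\omega(s'/s)>0$ implies $p(s')\ge a$. So the signaled jobs that are abandoned have mass $c\,as^{-3/2}$, and their remaining work is
\[
V=aZ(s)-\tfrac12c_2\,a^2s^{-3/2},\qquad\text{where}\quad Z(s)=\int\omega(s'/s)\,p(s')\,\mm(\mathrm ds').
\]
Reaching the signal or elapsed time $a$ costs $I(a)$. Finishing all signaled jobs would cost another $I(a)$. Since $Q(a)=\int_s^\infty p\dd\mm-as^{-3/2}$, the rule has
\[
W=2I(a)-V,\qquad N=Q(a)+c\,as^{-3/2}=\int_s^\infty p\dd\mm-(1-c)\,as^{-3/2}.
\]
Along $\mathcal C$ we obtain
\[
-\mathrm dN=(1-c)s^{-3/2}\dd a+c\,a\,\mm(\mathrm ds)\ge0,
\]
so $N$ decreases continuously from $n$ to $0$. At height $N$ we have $\sup_r(\Phi(r)-rN)\le W$, and above height $n$ this supremum is zero. By~\eqref{eq:area},
\[
\cA(\mu)\le\int_{\mathcal C}(2I(a)-V)(-\mathrm dN).
\]

\emph{Evaluating the integral.} We integrate by parts. All boundary terms vanish, because $a=0$ at the start, while $a$ is bounded and $N,Z\to0$ as $s\to\infty$. On vertical segments $s^{-3/2}=H(a)$. Using $\int aHQ\dd a=\frac12\int Q^2$, we get
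\[
\int_{\mathcal C}2I(a)(-\mathrm dN)=2\int_0^\infty Q\,(Q+c\,aH)\dd a=(2+c)\int_0^\infty Q^2 .
\]
Next, $sZ'(s)=-\int\frac{s'}s\,\omega'(\frac{s'}s)\,p(s')\,\mm(\mathrm ds')$. This gives
\[
\int_{\mathcal C}aZs^{-3/2}\dd a=-\int\frac{p(s)^2}2\bigl(Zs^{-3/2}\bigr)'\dd s=\Bigl\langle\frac\omega2+\frac{z\omega'}3\Bigr\rangle,
\qquad\int_{\mathcal C}a^2Z\,\mm(\mathrm ds)=\langle\omega\rangle .
\]
Finally, $\int_{\mathcal C}a^2s^{-3}\dd a=\int p(s)^3s^{-4}\dd s=J(1)$. Altogether,
\[
\int_{\mathcal C}V(-\mathrm dN)=\Bigl\langle\frac{1+c}2\,\omega+\frac{1-c}3\,z\omega'\Bigr\rangle-\frac{c_2(2+c)}4J(1).
\]
We combine this with~\eqref{eq:OQ} and the identity $(2+c)(2-c_2)=4$. The result is
\[
\cA(\mu)\le\langle\kappa\rangle-J(1),\qquad \kappa(z)=2+c-\frac{1+c}2\,\omega(z)-\frac{1-c}3\,z\omega'(z).
\]
The lemma follows since $\kappa-\rho^*=w/9$.
\end{proof}

If $w$ were nonnegative, H\"older's inequality $J(z)\le J(1)$ would finish the proof. To control the negative part, we compare $J(1)-J(z)$ with a quadratic form, in the spirit of the Stroock--Varopoulos inequality. Let $\nu_+$ and $\nu_-$ be the positive and negative parts of the measure $w(e^\lambda)e^{-\lambda/2}\dd\lambda$ on $(0,\infty)$. The measure $\nu_-$ lives on $(\ln3,\ln4)$ and has mass $5/\sqrt3-2<0.887$. We prove the following lemma in Appendix~\ref{app}.

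\begin{lemma}\label{lem:freq}
For all real $\xi$, $\ \int(1-\cos\xi\lambda)\,\nu_+(\mathrm d\lambda)\ge1.42\int(1-\cos\xi\lambda)\,\nu_-(\mathrm d\lambda)$.
\end{lemma}

\begin{lemma}[Cubic Inequality]\label{lem:cubic}
Let $\chi\ge0$ be such that $s\chi(s)$ is nondecreasing and $J(1)<\infty$. Then $\int_1^\infty w(z)J(z)z^{-3/2}\dd z\le4J(1)$.
\end{lemma}

\begin{proof}
Let $D(\lambda)=J(1)-J(e^\lambda)$. We must show that $\int D\dd\nu_+\ge\int D\dd\nu_-$. Write $x=\chi(s)$ and $y=\chi(e^\lambda s)$. The measure $\mathrm ds/s$ is invariant under dilations, so
\[
D(\lambda)=\int\Bigl(\frac{2x^3+y^3}3-x^2y\Bigr)\frac{\mathrm ds}s=\int\frac{(x-y)^2(2x+y)}3\,\frac{\mathrm ds}s .
\]
The integrand equals $\varphi(\sqrt{x/y})\,(x^{3/2}-y^{3/2})^2$, where
\[
\varphi(t)=\frac13+\frac{t^3(t+2)}{3(t^2+t+1)^2}.
\]
The function $\varphi$ is increasing, because $t$ times the logarithmic derivative of the last fraction is $\frac{2(t+2)}{t^2+t+1}-\frac2{t+2}>0$. Its values at $0$, $1$, $2$ are $\frac13$, $\frac49$, $\frac{27}{49}$. Define
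\[
E(\lambda)=\int(x^{3/2}-y^{3/2})^2\frac{\mathrm ds}s,\qquad E_+(\lambda)=\int(x^{3/2}-y^{3/2})_+^2\frac{\mathrm ds}s .
\]
If $\lambda\le\ln4$, then monotonicity gives $x\le4y$. Since $\frac49<\frac{1.42}3$ and $\frac{27}{49}<\frac{1.42}3+0.078$, we obtain
\begin{equation}\label{eq:compare}
D\ge\tfrac13E+\tfrac19E_+\quad\text{for all }\lambda,\qquad\quad
D\le\tfrac{1.42}3E+0.078\,E_+\quad\text{for }\lambda\le\ln4 .
\end{equation}

By Plancherel's theorem for the function $t\mapsto\chi(e^t)^{3/2}$, the function $E(\lambda)$ is a nonnegative mixture of the functions $1-\cos\xi\lambda$. Lemma~\ref{lem:freq} therefore gives $\int E\dd\nu_+\ge1.42\int E\dd\nu_-$.

For $E_+$ we use the triangle inequality $E_+(\lambda)\le2E_+(t)+2E_+(\lambda-t)$. For $\lambda\in(\ln3,\ln4)$, average it over $t\in[\lambda-\ln3,\ln3]$. This interval has length at least $\ln\frac94$, so $E_+(\lambda)\le4.94\int_0^{\ln3}E_+$. The density of $\nu_+$ on $(0,\ln3)$ is at least $2+2/\sqrt3>3.15$. Hence
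\[
\int E_+\dd\nu_-\le\frac{0.887\cdot4.94}{3.15}\int E_+\dd\nu_+\le1.4\int E_+\dd\nu_+ .
\]
As $0.078\cdot1.4<\frac19$, the claim follows from~\eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By Lemma~\ref{lem:cubic}, the right-hand side in Lemma~\ref{lem:reduction} is at most $0$.
\end{proof}

\subsection{Deterministic Algorithms without an Additive Term}

Both algorithms raise a \emph{level} $\theta$ from $0$ and keep every silent job at elapsed time $\theta$, by Round-Robin. The level continues to rise when no silent job remains. They are variants of $\lambda$-\textsc{Greedy} and $\lambda$-\textsc{Boosting} from~\cite{CLLS26}. The first preserves the lead of a signaled job, and the second looks at remaining sizes instead of sizes.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\textsc{Lead} (weak signals)}
When a job signals, run it alone until it completes or has elapsed time $5\theta$.\;
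From then on, run it five times as fast as a silent job, which keeps it at elapsed time $5\theta$.\;
\end{algorithm}

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\textsc{Defer} (strong signals)}
When a job $j$ signals, suspend it.\;
As soon as $p_j-S_j\le3\theta$, run $j$ alone to completion.\;
\end{algorithm}

\begin{theorem}\label{thm:det}
For total completion time on a single machine, \textsc{Lead} is $1.68$-competitive with weak signals, and \textsc{Defer} is $1.57$-competitive with strong signals.
\end{theorem}

Define the functions
\begin{align*}
T_{\rm L}(\xi)&=1.99+\frac{\xi^2}{25}+\frac{7\xi\sin(\xi\ln5)-\frac32\cos(\xi\ln5)}{5\sqrt5},\\
T_{\rm D}(\xi)&=\frac{25}8+\frac{7\sqrt3}6\cos(\xi\ln3)-\frac94\cos(\xi\ln4)-\frac2{\sqrt3}\cos\Bigl(\xi\ln\frac43\Bigr)\\
&\qquad+\xi\Bigl(\sqrt3\sin(\xi\ln3)-\frac32\sin(\xi\ln4)\Bigr).
\end{align*}

\begin{lemma}\label{lem:spectral}
Let $T=T_{\rm L}$ for \textsc{Lead} and $T=T_{\rm D}$ for \textsc{Defer}. Suppose that $\rho\ge1$, $\gamma\ge0$ and $\ell$ satisfy
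\begin{equation}\label{eq:symbol}
2T(\xi)+\gamma\bigl(\tfrac14+\xi^2\bigr)\cos(\ell\xi)\le\rho\bigl(\tfrac94+\xi^2\bigr)\qquad\text{for all real }\xi .
\end{equation}
Then the algorithm is $\rho$-competitive.
\end{lemma}

\begin{proof}
Let $e_i(\theta)$ be the elapsed time of job $i$ at level $\theta$, and let $\theta_j$ be the level at which $j$ completes. Both depend only on the job in question. For $i\ne j$, the delay of $i$ on $j$ is almost surely $e_i(\theta_j)$.

Let $W(\theta)$ be the expected total work at level $\theta$, and let $N(\theta)$ be the expected number of unfinished jobs. If $\theta_j'$ is an independent copy of $\theta_j$, then
\[
\sum_{i,j}\ex[e_i(\theta_j')]=\int W\,(-\mathrm dN)=\int_0^\infty NW'\dd\theta .
\]
A diagonal term is at least $p_i/2$, since $\theta_i'\ge\theta_i$ with probability at least $1/2$. So $\ex[\ALG]\le\int NW'+P/2$, and it suffices to prove $\int NW'\le\rho\,\cO(\mu)$.

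For \textsc{Lead} we have $W=2I(\theta)-\theta Q(5\theta)$. Thus
\[
N=Q(\theta)+\theta H(5\theta),\qquad W'=2Q(\theta)-Q(5\theta)+5\theta H(5\theta).
\]
For \textsc{Defer} we have $W=2I(\theta)-3\theta(Q(3\theta)-Q(4\theta))-I(4\theta)+I(3\theta)$. Thus
\[
N=Q(\theta)+Q(3\theta)-Q(4\theta),\qquad W'=2Q(\theta)-Q(4\theta)+9\theta H(3\theta)-12\theta H(4\theta).
\]
Let $\sigma=\frac12+i\xi$ and $\hat f(\xi)=\int_0^\infty f(\theta)\theta^{\sigma-1}\dd\theta$. The dilate $f(k\theta)$ has transform $k^{-\sigma}\hat f$. The function $h(\theta)=\theta H(\theta)$ has transform $\sigma\hat Q$, so $\hat G=(1+\sigma)\hat Q$. The pair $(\hat N,\widehat{W'})$ is $\hat Q$ times
\[
\bigl(1+\sigma5^{-\sigma-1},\ 2-(1-\sigma)5^{-\sigma}\bigr)\qquad\text{or}\qquad
\bigl(1+3^{-\sigma}-4^{-\sigma},\ 2-4^{-\sigma}+3\sigma(3^{-\sigma}-4^{-\sigma})\bigr),
\]
respectively. In both cases, the real part of the second entry times the conjugate of the first is $T(\xi)$. By Plancherel's theorem, integrating~\eqref{eq:symbol} against $|\hat Q|^2/(2\pi)$ gives
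\[
2\int NW'+\gamma e^{\ell/2}\int h(\theta)h(e^\ell\theta)\dd\theta\le\rho\int G^2 .
\]
The second term is nonnegative because $h\ge0$.
\end{proof}

\begin{lemma}\label{lem:trig}
Inequality~\eqref{eq:symbol} holds for $T_{\rm L}$ with $(\rho,\gamma,\ell)=(1.68,\,0.2,\,5.15)$, and for $T_{\rm D}$ with $(\rho,\gamma,\ell)=(1.57,\,0.13,\,2.4)$.
\end{lemma}

We prove Lemma~\ref{lem:trig} in Appendix~\ref{app}. Together with Lemma~\ref{lem:spectral}, it implies Theorem~\ref{thm:det}.

\section{Lower Bounds}

The lower bounds of~\cite{CLLS26} use Gamma distributed sizes. We use heavy tails, for which the one-job game can still be solved exactly. For $\alpha>1/2$, let $\mu_\alpha$ have density $\alpha(\alpha+1)\,p\,(1+p)^{-\alpha-2}$. Then
\[
Q(x)=(1+x)^{-\alpha},\qquad G(x)=(1+x)^{-\alpha}\Bigl(1+\frac{\alpha x}{1+x}\Bigr).
\]

\begin{theorem}\label{thm:lb}
If a randomized algorithm is asymptotically $c$-competitive for total completion time on a single machine, then $c\ge\rho^*$ for strong signals and $c\ge(22-6\sqrt3)/7$ for weak signals.
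\end{theorem}

\begin{proof}
By Theorem~\ref{thm:area}(b), it suffices to bound $\int\Phi'^2/\int G^2$ from below. We may restrict to deterministic rules. Such a rule abandons a silent job at some elapsed time $a\in[0,\infty]$. Let $F(a,r)$ be its cost when it continues optimally after a signal.

\emph{Strong signals.} The continuation costs $\min\{p-S,r\}$, so
\[
F(a,r)=I(a)+rQ(a)+\int_0^r\bigl(Q(y)-Q(a+y)\bigr)\dd y .
\]
For $\mu_\alpha$ and $y=r/(1+a)$, this gives
\[
\partial_aF=2Q(a)-Q(a+r)-rH(a)=(1+a)^{-\alpha}\bigl[2-(1+y)^{-\alpha}-\alpha y\bigr].
\]
The bracket is concave in $y$ and positive at $0$. It has a single positive root $y_\alpha$, and $y_\alpha\to3$ as $\alpha\downarrow1/2$. So the optimal choice is $1+a=\max\{1,r/y_\alpha\}$. For $r>y_\alpha$, the envelope theorem yields
\[
\Phi'(r)=Q(r)+Q(a)-Q(a+r)\ge B_\alpha(1+r)^{-\alpha},\qquad B_\alpha=1+y_\alpha^\alpha\bigl(1-(1+y_\alpha)^{-\alpha}\bigr).
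\]
Since $G(x)\le(1+\alpha)(1+x)^{-\alpha}$, we obtain
\[
c\ge\frac{B_\alpha^2\,(1+y_\alpha)^{1-2\alpha}}{(1+\alpha)^2}\longrightarrow\frac{(1+\sqrt3/2)^2}{9/4}=\rho^*\qquad\text{as }\alpha\downarrow\tfrac12 .
\]

\emph{Weak signals.} Take $\alpha=1$, so that $\int G^2=7/3$. By~\eqref{eq:weakcont}, after a signal at $s$ the best stopping point $b\ge s$ minimizes $r(1+b)^{-2}-(1+b)^{-1}$. Hence $1+b=\max\{1+s,2r\}$.

Write $A=1+a$ and $y=A/(2r)$. For $y\ge1$ we get $\partial_aF=Q(a)>0$. For $y<1$ we get
\[
\partial_aF=\frac2A-\frac r{A^2}-\frac1{4r}=\frac{4y-1-y^2}{4ry^2},
\]
which changes sign from negative to positive at $y_0=2-\sqrt3$. So the optimal choice is $A=\max\{1,2ry_0\}$, and
\[
\Phi'(r)=Q(a)+aH(b)=\frac1A+\frac{(A-1)y_0^2}{A^2}.
\]
Therefore
\[
\int_0^\infty\Phi'^2=\frac1{2y_0}\Bigl(1+\int_1^\infty\Bigl(\frac{1+y_0^2}A-\frac{y_0^2}{A^2}\Bigr)^2\mathrm dA\Bigr)=\frac{2+y_0^2+y_0^4/3}{2y_0}=\frac{22}3-2\sqrt3 .
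\]
Dividing by $7/3$ completes the proof.
\end{proof}

Theorem~\ref{thm:main} now follows from Theorems~\ref{thm:area}(a), \ref{thm:strong} and~\ref{thm:lb}.

\section{Makespan Minimization on Parallel Identical Machines}

We now have $m$ identical machines, and each job runs at rate at most $1$. The optimal makespan is $\OPT=\max\{P/m,p_{\max}\}$~\cite{McN59}. Our algorithm gives priority to silent jobs and applies the classical level algorithm~\cite{HLS77} to the others.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\textsc{SilentFirst} (strong signals)}
If $U$ jobs are silent, run each of them at rate $\min\{1,m/U\}$.\;
Give the other $(m-U)_+$ machines to the signaled jobs of largest remaining size, sharing equally among ties.\;
\end{algorithm}

\begin{theorem}\label{thm:makespan}
With strong signals, \textsc{SilentFirst} is $3/2$-competitive for makespan. For $c<3/2$, no randomized algorithm is $c$-competitive for all $m$.
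\end{theorem}

\begin{proof}
Let $C$ be the makespan. If no machine idles before $C$, then $C=P/m$. Otherwise, the set $K$ of jobs that finish at time $C$ has size $k<m$.

The algorithm preserves the order of the remaining sizes of signaled jobs. So at all times, the signaled jobs in $K$ have priority over all other signaled jobs. Let $z(t)\le m$ be the total rate of the silent jobs. Then $K$ receives total rate at least $\min\{k,m-z(t)\}\ge k(1-z(t)/m)$. Integrating over $[0,C]$ gives
\[
k\,p_{\max}\ge kC-\frac km\sum_jS_j .
\]
In both cases $C\le\OPT+\frac1m\sum_jS_j$. Hence $\ex[C]\le\OPT+P/(2m)\le\frac32\OPT$.

For the lower bound, take $n=m^2$ jobs. Each is independently \emph{long}, of size $m$, with probability $m^{-3/2}$, and has size $1$ otherwise. Then $\ex[\OPT]\le m+\sqrt m$. Fix $\eps>0$ and $t=(\frac12-\eps)m$. Call a job \emph{untested} if at time $t$ it is silent and has elapsed time less than $1$.

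Every other job has received at least $\min\{S_j,1\}$ units of work. With probability $1-o(1)$ we have $\sum_j\min\{S_j,1\}\ge(\frac12-\frac\eps2)n$. The total work by time $t$ is at most $(\frac12-\eps)n$, so at least $\eps n/2$ jobs are then untested.

Given the history up to time $t$, the sizes are independent. Silence only makes a job more likely to be long, so each untested job is long with probability at least $m^{-3/2}$. Thus, with probability $1-o(1)$, some untested job is long, and then $C\ge t+m-1$. We let $m\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Conclusion}

We determined the value of one strong signal: exactly for makespan, and up to an additive $O(P)$ for total completion time. Without the additive term, the optimal ratio for total completion time lies between $\rho^*$ and $1.57$, and we conjecture that it equals $\rho^*$. A proof would have to learn the size distribution efficiently even when few jobs remain. For weak signals, the Area Theorem reduces the asymptotic question to a problem about a single job, whose value lies between $1.658$ and $1.68$.

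\appendix
\section{Appendix for Section~\ref{sec:single} (Trigonometric Inequalities)}\label{app}

All functions below are even. We assume $\xi\ge0$ and write $u=\xi^2$.

\begin{proof}[Proof of Lemma~\ref{lem:freq}]
Add the measure $(2-\sqrt3)e^{-\lambda/2}\dd\lambda$ on $(\ln3,\ln4)$ to both sides. Call the resulting measure on the right $\nu$. The claim becomes
\begin{equation}\label{eq:freq}
(2-\sqrt3)\frac{8u}{1+4u}+3\sqrt3\int_0^{\ln3}e^{-\lambda/2}(1-\cos\xi\lambda)\dd\lambda\ \ge\ \int(1-\cos\xi\lambda)\,\nu(\mathrm d\lambda).
\end{equation}
Let $M_k=\int\lambda^k\dd\nu$. Elementary integration gives $M_0=1.3006\ldots$ and $M_2=2.1064\ldots$, and so $M_4\ge M_2^2/M_0>3.41$. It also gives
\[
\int_0^{\ln3}\lambda^2e^{-\lambda/2}\dd\lambda=0.29445\ldots,\qquad\int_0^{\ln3}\lambda^4e^{-\lambda/2}\dd\lambda=0.2031\ldots
\]

Let $\xi\le2$. On the left we use $1-\cos z\ge z^2/2-z^4/24$. On the right we use $1-\cos z\le z^2/2-z^4/33$, which holds for $z^2\le8$. The left side of~\eqref{eq:freq} is then at least $\frac{2.14u}{1+4u}+0.765u-0.044u^2$, and the right side is at most $1.054u-0.103u^2$. By the AM--GM inequality, their difference is at least
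\[
u\Bigl(\frac{2.14}{1+4u}+0.059u-0.289\Bigr)\ge u\Bigl(\sqrt{2.14\cdot0.059}-\frac{0.059}4-0.289\Bigr)\ge0 .
\]

Let $\xi\ge2$. Then
\[
\int_0^{\ln3}e^{-\lambda/2}\cos\xi\lambda\dd\lambda=\operatorname{Re}\frac{1-3^{-1/2+i\xi}}{\frac12-i\xi}\le\frac{1/2}{17/4}+\frac{1/\sqrt3}{\sqrt{17/4}}<0.398 .
\]
So the left side is at least $\frac{32}{17}(2-\sqrt3)+3\sqrt3\,(0.845-0.398)>2.8$. The right side is at most $2M_0<2.61$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trig}]
On a bounded range we find a polynomial $\psi$ with $\rho(\frac94+u)-2T(\xi)\ge\psi(u)$. We then show that
\[
g(\xi)=\frac{\psi(u)}{\frac14+u}-\gamma\cos(\ell\xi)
\]
is positive on this range. If $g''\le M$, then between two grid points at distance $\Delta$ the function $g$ is at least the smaller endpoint value minus $M\Delta^2/8$. We also use that the second derivative of $1/(\frac14+\xi^2)$ is at most $8$.

\emph{The function $T_{\rm L}$.} We bound the cosine from below by its Taylor polynomial of degree $6$, and the sine from above by that of degree $5$. This shows that we may take
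\[
\psi(u)=0.068-0.763u+0.945u^2-0.12u^3 .
\]
Then $\psi(u)/(\frac14+u)=0.3196875/(\frac14+u)-1.00675+0.975u-0.12u^2$. Hence $g''\le2.56+1.95+5.31<10$. The following table lists lower bounds on $10^4g$.
\begin{center}\small
\begin{tabular}{c|cccccccccccc}
$\xi$&0&0.1&0.2&0.3&0.4&0.5&0.6&0.7&0.8&0.9&1.0&1.1\\\hline
$10^4g$&720&584&314&151&198&376&525&531&389&213&192&532
\end{tabular}
\end{center}
All entries exceed $10^4M\Delta^2/8=125$, which settles $\xi\le1.1$. For $\xi\ge1.1$, the Cauchy--Schwarz inequality gives
\[
2T_{\rm L}\le3.98+0.08u+2\sqrt{0.018+0.392u}\le3.98+0.08u+1.276\,\xi .
\]
So~\eqref{eq:symbol} follows from $1.4\xi^2-1.276\xi-0.25\ge0$, which holds in this range.

\emph{The function $T_{\rm D}$.} Put $a=\ln3$, $b=\ln4$ and $d=b-a$. We have $T_{\rm D}=\sum_k(-1)^kt_ku^k$, where for $k\ge1$
\[
(2k)!\,t_k=b^{2k-1}\Bigl(3k-\frac94b\Bigr)-a^{2k-1}\Bigl(2\sqrt3\,k-\frac{7\sqrt3}6a\Bigr)-\frac2{\sqrt3}d^{2k}.
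\]
For $k\ge5$, the right side lies between $0.8$ and $1$ times its first term, so $0<t_{k+1}<0.03\,t_k$. For $\xi\le2.4$ the tail is therefore alternating and negative. This yields
\[
T_{\rm D}\le1.74103+0.81378u+0.05935u^2-0.02365u^3+0.00161u^4,
\]
and we may take
\[
\psi(u)=0.0504-0.0576u-0.1187u^2+0.0473u^3-0.00322u^4 .
\]
Division by $\frac14+u$ leaves a remainder in $(0,0.0567)$. The quotient is a constant plus $-0.13072625u+0.048105u^2-0.00322u^3$, whose second derivative in $\xi$ is at most $0.602$. Hence $g''\le0.454+0.602+0.749<1.81$. Lower bounds on $10^4g$ are as follows.
\begin{center}\small
\begin{tabular}{c|ccccccccccccc}
$\xi$&0&0.2&0.4&0.6&0.8&1.0&1.2&1.4&1.6&1.8&2.0&2.2&2.4\\\hline
$10^4g$&716&498&189&99&183&304&360&319&213&129&177&454&995
\end{tabular}
\end{center}
All entries exceed $10^4M\Delta^2/8=90.5$, which settles $\xi\le2.4$. For $\xi\ge2.4$, write
\[
T_{\rm D}=\frac{25}8-\frac2{\sqrt3}\cos d\xi+\operatorname{Re}\Bigl[e^{ia\xi}\Bigl(\frac{7\sqrt3}6-i\sqrt3\,\xi-\Bigl(\frac94-\frac32i\xi\Bigr)e^{id\xi}\Bigr)\Bigr].
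\]
Since $|e^{id\xi}-1|\le d\xi$, the square bracket has modulus at most $0.251\,\xi+d\,(\frac32u+\frac{27}{16})$. Together with $\cos d\xi\ge1-d^2u/2$, this gives $T_{\rm D}\le2.456+0.251\,\xi+0.48u$. So~\eqref{eq:symbol} follows from $0.48\xi^2-0.502\xi-1.412\ge0$, which holds in this range.
\end{proof}

\begin{thebibliography}{GKLSY25}\small
\bibitem[BCLS25]{BCLS25} Z.~Benomar, R.~Cosson, A.~Lindermayr, and J.~Schl\"oter. Non-clairvoyant scheduling with progress bars. \emph{NeurIPS}, 2025.
\bibitem[Bul26]{Bul26} F.~Buld. Exact competitive ratios of index rules for scheduling with obligatory testing. arXiv:2610.40554, 2026.
\bibitem[CLLS26]{CLLS26} R.~Cosson, J.~Li, A.~Lindermayr, and J.~Schl\"oter. Online scheduling with a stochastic signal. arXiv:2607.17784, 2026.
\bibitem[DTW03]{DTW03} I.~Dumitriu, P.~Tetali, and P.~Winkler. On playing golf with two balls. \emph{SIAM J. Discrete Math.} 16, 2003.
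\bibitem[GGO26]{GGO26} N.~Gast, B.~Gaujal, and A.~Obrecht. Scheduling jobs with unknown size distribution in a M/G/1 queue: the shifted empirical Gittins. arXiv:2606.24703, 2026.
\bibitem[Git79]{Git79} J.~C. Gittins. Bandit processes and dynamic allocation indices. \emph{J. Roy. Statist. Soc. B} 41, 1979.
\bibitem[GKLSY25]{GKLSY25} A.~Gupta, H.~Kaplan, A.~Lindermayr, J.~Schl\"oter, and S.~Yingchareonthawornchai. A little clairvoyance is all you need. \emph{FOCS}, 2025.
\bibitem[HLP52]{HLP52} G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya. \emph{Inequalities}. 2nd ed., Cambridge University Press, 1952.
\bibitem[HLS77]{HLS77} E.~C. Horvath, S.~Lam, and R.~Sethi. A level algorithm for preemptive scheduling. \emph{J. ACM} 24, 1977.
\bibitem[McN59]{McN59} R.~McNaughton. Scheduling with deadlines and loss functions. \emph{Management Sci.} 6, 1959.
\bibitem[MPT94]{MPT94} R.~Motwani, S.~Phillips, and E.~Torng. Nonclairvoyant scheduling. \emph{Theoret. Comput. Sci.} 130, 1994.
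\bibitem[Roz26]{Roz26} V.~Rozho\v{n}. Test or run? Scheduling jobs of unknown length. arXiv:2608.30911, 2026.
\bibitem[SGH20]{SGH20} Z.~Scully, I.~Grosof, and M.~Harchol-Balter. The Gittins policy is nearly optimal in the M/G/k under extremely general conditions. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 4, 2020.
\bibitem[SWW95]{SWW95} D.~B. Shmoys, J.~Wein, and D.~P. Williamson. Scheduling parallel machines on-line. \emph{SIAM J. Comput.} 24, 1995.
\bibitem[Whi80]{Whi80} P.~Whittle. Multi-armed bandits and the Gittins index. \emph{J. Roy. Statist. Soc. B} 42, 1980.
\end{thebibliography}

\end{document}
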